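\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{generic}{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\signs}{\{+,-\}^{\N}}
\newcommand{\us}{\underline{\varsigma}}
\newcommand{\fs}{f_{\us}}
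\newcommand{\hm}{\widehat{m}}
\newcommand{\oB}{\overline{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\partn}[1]{{\smallskip \noindent \textbf{#1.}}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of sensitive dependence]{A short proof of the sensitive dependence of low-temperature geometric Gibbs states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coronel and Rivera-Letelier proved that certain families of quadratic-like maps contain a Cantor set of maps whose geometric Gibbs states alternate between two periodic orbits, in any prescribed order, as the temperature tends to zero.
We give a short proof of their theorem.
It treats the maps as perturbations of~$z^2-2$ and obtains the Gibbs states, real and complex and at all temperatures, from one first return map.
It also improves the rate of concentration to a doubly exponential one.
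\end{abstract}

\maketitle

\section{Introduction}

A basic question in the thermodynamic formalism is whether equilibrium states converge as the temperature tends to zero.
They do for locally constant potentials on mixing subshifts of finite type~\cite{Bre03,JenPol26}, but not in general~\cite{ChaHoc10,CorRiv15,vEnRus07}.
In the latter examples the potential is designed for the purpose.
Coronel and Rivera-Letelier~\cite{CorRiv17} showed that convergence can also fail for the geometric potential of a holomorphic map, which leaves no such freedom.
This paper gives a short proof of their main theorem.

A \emph{quadratic-like map} is a proper holomorphic map of degree two from a topological disk onto a disk that contains its closure~\cite{DouHub85}.
Its \emph{Julia set}~$J(f)$ is the boundary of the set of points that can be iterated indefinitely.
For a compact invariant set $X \subset J(f)$ and for $t>0$, put
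\[
P_X(t) \coloneqq \sup_\mu \left\{ h_\mu(f) - t \int \log |Df| \dd\mu \right\},
\]
where~$\mu$ runs over the invariant probability measures on~$X$.
A maximizing measure is an \emph{equilibrium state of~$f|_X$ for the potential $-t\log|Df|$}, or a \emph{geometric Gibbs state} at inverse temperature~$t$.
We take for~$X$ either the Julia set or an invariant arc~$I(f)$.
For a real map, this arc is the interval between the first two iterates of the critical point.

The Main Theorem is stated in~\S\ref{ss:main}.
It concerns ``admissible'' families of maps that are close to quadratic polynomials, and it has the following consequence.

\begin{generic}[Sensitive Dependence of Geometric Gibbs States]
Every family as in the Main Theorem contains a Cantor set of maps~$f$ with a unique geometric Gibbs state on~$J(f)$ (resp.~$I(f)$) at each $t>0$, and with the following property.
Given any sequence $t_j \to +\infty$, the maps whose Gibbs states along this sequence do not converge are dense in the Cantor set.
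\end{generic}

Our proof differs from that of~\cite{CorRiv17} in three places.

First, we do not transfer puzzle estimates from the quadratic family.
By compactness, the maps involved are uniformly close to~$z^2-2$.
Three round disks then replace the puzzle, and the derivative estimates are proved directly.

Second, we do not use a Bowen type formula, the tree pressure, or the general existence and uniqueness theorems of~\cite{PrzRiv11,PrzRiv19}.
The partition function of the first return map is comparable to a product of two series, each of which diverges at its abscissa of convergence.
This reduces existence and uniqueness, for all $t>0$ and both choices of~$X$, to the standard theory of the full shift.

Third, we choose itineraries whose blocks grow so fast that each sign needs only one periodic block, and crude bounds suffice.
A lemma with a few lines of proof replaces the analysis of two variable series in~\cite[\S6.2 and Appendix~A]{CorRiv17}.

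\subsection{Notes and references}
The closest earlier works are~\cite{CorRiv17} and~\cite{CorRiv13}, and the mechanism is theirs: The critical orbit shadows two periodic orbits with equal Lyapunov exponents, and pays a price near a third one between consecutive visits.
The return domain, its division into levels, the Geometric Peierls Condition, and the form of the estimates in Proposition~\ref{p:estimates} also come from these papers.
We prove all of these estimates here.
Apart from definitions, we quote from them only the kneading facts in~\S\ref{ss:parameters}.
An explicit admissible family is constructed in~\cite[\S3.3]{CorRiv17}; that construction is independent of the Main Theorem and we do not repeat it.
See~\cite{CorRiv19} for the analogous phenomenon at positive temperature.

Controlling the pressure by a series along the critical orbit is an idea of Makarov and Smirnov~\cite{MakSmi03}, related to Hofbauer's examples~\cite{Hof77}.
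The first return map to the central interval, and its comparison with~$z^2-2$, are familiar from Yoccoz's proof of Jakobson's theorem~\cite{Yoc19}.
The use of round disks goes back to Sullivan~\cite{Sul92}.
Divergence at the abscissa of convergence is the hereditary regularity of Mauldin and Urba\'nski~\cite{MauUrb96}.

\subsection{Organization}
The results we quote are collected in~\S\ref{s:preliminaries}.
In~\S\ref{s:main} we state the Main Theorem and deduce the statement above.
In~\S\ref{s:estimates} we describe the inducing scheme and estimate its derivatives, and in~\S\ref{s:equilibria} we construct the Gibbs states.
The proof of the Main Theorem is completed in~\S\ref{s:temperature}.

\section{Preliminaries}
\label{s:preliminaries}
We write~$B(S,\epsilon)$ for the open $\epsilon$-neighborhood of a point or a set~$S$, and~$\oB(S,\epsilon)$ for its closure.

\subsection{Koebe principle}
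Besides Koebe's $\frac14$-theorem, we use the following form of the distortion theorem.
There is $\Delta>1$ such that, if~$\phi$ is univalent on~$B(0,1.2)$ (resp.~$B(0,0.2)$), then on~$\oB(0,1.1)$ (resp.~$\oB(0,0.1)$) the function~$\log|D\phi|$ is $\Delta$-Lipschitz, and any three points $x$, $y$, $z$ satisfy
\[
\Delta^{-1}|D\phi(z)| \, |x-y| \le |\phi(x)-\phi(y)| \le \Delta |D\phi(z)| \, |x-y|.
\]

\subsection{Parameters}
\label{ss:parameters}
Let~$J_c$ be the Julia set of $f_c(z) \coloneqq z^2+c$.
For $c<0$ put $I_c \coloneqq [c,f_c(c)]$ and
\[
\Lambda_c \coloneqq \{ x \in \R \mid f_c^{3k+1}(x) < 0 < f_c^{3k+2}(x) \text{ for every } k \ge 0 \}.
\]
For $n \ge 4$, let~$\cK_n$ be the set of $c<0$ such that $f_c^j(c)>0$ for $1 \le j<n$ and $f_c^n(c) \in \Lambda_c$.
For such~$c$, the \emph{itinerary} of $x \in \Lambda_c$ is the sequence whose entry of index $k \ge 0$ is~$0$ if $f_c^{3k}(x)<0$ and~$1$ if $f_c^{3k}(x)>0$.
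Denote by~$\iota(c)$ the itinerary of~$f_c^n(c)$.

\begin{prop}[{\cite[\S3, in particular Proposition~3.1]{CorRiv13}}]
\label{p:parameters}
The set~$\cK_n$ is a compact subset of $(-2,-3/4)$, the map~$\iota$ is a bijection from~$\cK_n$ to the space of binary sequences, and $\max\cK_n \to -2$ as $n \to +\infty$.
For~$c$ in~$\cK_n$, the interval~$I_c$ is an invariant subset of~$J_c$ on which~$f_c$ is topologically exact, and the itinerary conjugates~$f_c^3|_{\Lambda_c}$ to the full shift.
\end{prop}

Each entry of~$\iota$ is the sign of a continuous function without zeros, so~$\iota$ is a homeomorphism.
Let $p(c)$, $p^+(c)$, and~$p^-(c)$ be the periodic points with itineraries $000\ldots$, $111\ldots$, and $1010\ldots$, respectively.
The same objects are described by means of puzzle pieces in~\cite[\S\S2.6, 2.7, 3.1]{CorRiv17}.

\subsection{Full shifts}
\label{ss:shifts}
Let~$\cB$ be a finite or countable alphabet and~$\sigma$ the shift on~$\cB^{\N}$.
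A function $\xi \colon \cB^{\N} \to \R$ is \emph{H\"older} if its oscillation on cylinders of length $j \ge 1$ is bounded by a sequence that decays exponentially.
Write~$S_j\xi$ for its Birkhoff sums, and put
\[
Q_j \coloneqq \sum_{w \in \cB^j} \sup_{[w]} e^{S_j\xi}
\quad\text{and}\quad
P(\xi) \coloneqq \lim_{j} \tfrac1j \log Q_j = \inf_j \tfrac1j \log Q_j .
\]
For the following theorem see~\cite[Chapter~2]{MauUrb03}, and also~\cite{Sar03}.

\begin{generic}[Gibbs Measure Theorem]
Suppose that~$\xi$ is H\"older and that $Q_1<+\infty$.
\begin{enumerate}
\item[1.]
Every invariant probability measure~$\nu$ for which~$\xi$ is integrable satisfies $h_\nu(\sigma)+\int\xi\dd\nu \le P(\xi)$.
\item[2.]
The operator $\cL g(x) \coloneqq \sum_{b \in \cB} e^{\xi(bx)-P(\xi)} g(bx)$ preserves a probability measure~$\lambda$, the functions~$\cL^j 1$ converge uniformly to a function~$H$, and $\nu_\xi \coloneqq H\lambda$ is an ergodic invariant probability measure.
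If~$\xi$ is integrable for~$\nu_\xi$, then~$\nu_\xi$ is the one and only measure giving equality in item~1.
\end{enumerate}
\end{generic}

Note that $\sum_j Q_j$ is finite if and only if $P(\xi)<0$.
Suppose that, for every~$j$, the oscillation of~$S_j\xi$ on cylinders of length~$j$ is at most~$d$.
Then $(e^{-d}Q_1)^j \le Q_j \le Q_1^j$, and $\sup H \le e^d \inf H$.
Since $\int H \dd\lambda=1$ and $\lambda([b])=\int e^{\xi(bx)-P(\xi)}\dd\lambda(x)$, for every~$b$ in~$\cB$ and~$x$ in~$[b]$ we get
\begin{equation}
\label{e:Gibbs}
|P(\xi)-\log Q_1| \le d
\quad\text{and}\quad
e^{-2d} \le \frac{\nu_\xi([b])}{e^{\xi(x)-P(\xi)}} \le e^{2d}.
\end{equation}

We also use the classical formulas of Kac and Abramov.
Let~$\mu$ be an ergodic invariant probability measure of a map~$f$, and let $\mu(E)>0$.
Denote by~$r$ and~$F$ the first return time and the first return map to~$E$, and put $\nu \coloneqq \mu|_E/\mu(E)$.
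Then~$\nu$ is invariant by~$F$, we have $\int r\dd\nu=1/\mu(E)$, and for every measurable~$g$ that is bounded from below
\begin{equation}
\label{e:Kac}
\int g \dd\mu = \mu(E) \int \sum_{i=0}^{r-1} g \circ f^i \dd\nu
\quad\text{and}\quad
h_\mu(f)=\mu(E) h_\nu(F).
\end{equation}
Conversely, every ergodic invariant probability measure~$\nu$ of~$F$ with $\int r\dd\nu<+\infty$ comes in this way from a unique~$\mu$.

\section{Main Theorem}
\label{s:main}
We recall the setting of~\cite{CorRiv17} in~\S\ref{ss:families}, state the theorem in~\S\ref{ss:main}, and deduce sensitive dependence in~\S\ref{ss:sensitive}.

\subsection{Uniform families}
\label{ss:families}
A quadratic-like map~$f$ is \emph{normalized} if $Df(0)=0$ and $D^2f(0)=2$.
Let~$\widehat{X}_c$ be the set where the Green function $\lim_j 2^{-j}\log^+|f_c^j|$ is at most~$2$.
For $c \in [-2,0]$ it contains~$B(0,6)$.

\begin{defi}
A family~$\sF$ of normalized quadratic-like maps is \emph{$K$-uniform} if each~$f$ in~$\sF$ is equipped with a parameter~$c(f)$ and a $K$-quasiconformal homeomorphism~$h_f$ of~$\C$ that conjugates~$f_{c(f)}$ on~$\widehat{X}_{c(f)}$ to~$f$ on~$h_f(\widehat{X}_{c(f)})$.
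\end{defi}

A family that is uniform with constants~$K$ and~$R$ in the sense of~\cite[\S3.1]{CorRiv17} is $K$-uniform.
The further conditions imposed there are not needed.

Let~$\cK_n(\sF)$ be the set of~$f$ in~$\sF$ with $c(f) \in \cK_n$.
For such~$f$ we have $h_f(0)=0$ and $J(f)=h_f(J_{c(f)})$.
Let $I(f)$, $p(f)$, and~$p^\pm(f)$ be the images by~$h_f$ of $I_{c(f)}$, $p(c(f))$, and~$p^\pm(c(f))$, and let~$\cO^\pm(f)$ be the orbit of~$p^\pm(f)$.
The map~$f$ is called \emph{essentially topologically exact} if~$f|_{I(f)}$ is topologically exact.
For a point~$z$ of period~$j$, put $\chi_f(z) \coloneqq \frac1j \log|Df^j(z)|$.

We give~$\sF$ the Carath\'eodory topology.
All we use is that a convergent sequence converges uniformly on compact subsets of the domain of the limit.

\begin{defi}
The family~$\sF$ is \emph{admissible} if for all large~$n$ there is a continuous map $s_n \colon \cK_n \to \cK_n(\sF)$, with $c(s_n(c))=c$ for all~$c$, such that each~$f$ in~$s_n(\cK_n)$ satisfies
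\begin{equation}
\label{e:admissible}
\chi_f(p(f)) > \chi_f(p^+(f)) = \chi_f(p^-(f)).
\end{equation}
\end{defi}

\subsection{Main Theorem}
\label{ss:main}
The space~$\signs$ carries the product topology.

\begin{maintheo}
There is $K_0>1$ such that, for every admissible $K_0$-uniform family~$\sF$ and every sufficiently large~$n$, the set~$s_n(\cK_n)$ contains a continuous family~$(\fs)_{\us \in \signs}$ with the following properties.
\begin{enumerate}
\item[1.]
Each~$\fs$ is essentially topologically exact.
For all $t>0$, the map $\fs|_{I(\fs)}$ (resp.~$\fs|_{J(\fs)}$) has exactly one equilibrium state~$\rho_t^{\R}(\us)$ (resp.~$\rho_t(\us)$) for the potential $-t\log|D\fs|$.
\item[2.]
There are $C_0, \upsilon_0>0$ and a continuous function $A \colon \signs \to (0,+\infty)$ such that, whenever
\[
\hm \ge m \ge 1, \quad \varsigma(m)=\cdots=\varsigma(\hm), \quad\text{and}\quad A(\us) m \le t \le A(\us)\hm,
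\]
both $\rho=\rho_t^{\R}(\us)$ and $\rho=\rho_t(\us)$ satisfy
\[
\rho\left( B\left( \cO^{\varsigma(m)}(\fs), \exp(-\upsilon_0t^2) \right) \right) \ge 1-C_0\exp(-\upsilon_0t^2).
\]
\end{enumerate}
Moreover, there are $t_0,\upsilon_1>0$ such that for $t \ge t_0$ both occurrences of $\exp(-\upsilon_0t^2)$ can be replaced by $\exp(-e^{\upsilon_1t})$.
\end{maintheo}

This is the Main Theorem of~\cite{CorRiv17} with two additions: the last sentence, and the fact that~$K_0$ does not depend on~$R$.

\subsection{Proof of sensitive dependence assuming the Main Theorem}
\label{ss:sensitive}
The map $\us \mapsto \fs$ constructed in~\S\ref{ss:itineraries} is injective, so its image is a Cantor set.
Let $t_j \to +\infty$, and prescribe finitely many entries of~$\us$.
After passing to a subsequence, the intervals $[\lfloor t_j/\max A \rfloor, \lceil t_j/\min A \rceil]$ are pairwise disjoint and lie beyond these entries.
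Let~$\us$ be equal to~$+$ on the $j$th interval for even~$j$, and to~$-$ for odd~$j$.
By item~2, a limit of the Gibbs states of~$\fs$ along~$(t_j)$ would be supported on each of the disjoint sets~$\cO^+(\fs)$ and~$\cO^-(\fs)$.
So there is no limit. \qed

\section{The inducing scheme, and uniform estimates}
\label{s:estimates}
In~\S\ref{ss:Chebyshev} we reduce to small perturbations of~$f_{-2}$.
In~\S\ref{ss:scheme} we describe two first return maps, and in~\S\ref{ss:Peierls} we estimate their derivatives.

\subsection{Closeness to the Chebyshev polynomial}
\label{ss:Chebyshev}

\begin{lemm}
\label{l:close}
For every $\varepsilon>0$ there are $K_0>1$ and~$n_0$ such that, if~$\sF$ is $K_0$-uniform and $n \ge n_0$, then every~$f$ in~$\cK_n(\sF)$ satisfies $|c(f)+2|<\varepsilon$, and on~$B(0,4)$
\[
|h_f(z)-z|<\varepsilon \quad\text{and}\quad |f(z)-f_{-2}(z)|<\varepsilon.
\]
\end{lemm}
\begin{proof}
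Let $K_0 \to 1$ and $n \to +\infty$.
Then $c(f) \to -2$ by Proposition~\ref{p:parameters}.
Put $a \coloneqq h_f(1)$.
The homeomorphism $g \coloneqq h_f/a$ fixes~$0$ and~$1$, so it tends to the identity locally uniformly, by compactness of normalized quasiconformal maps~\cite[II, \S5]{LehVir73}.
Hence $f(az)/a=g \circ f_{c(f)} \circ g^{-1}(z)$ tends to~$f_{-2}$ uniformly on~$B(0,5)$.
Its second derivative at~$0$ is~$2a$, so $a \to 1$.
\end{proof}

From now on~$\varepsilon$ is a small absolute constant, $K_0$ is given by the lemma, $n$ is large, and~$f$ is in~$\cK_n(\sF)$ for a $K_0$-uniform family~$\sF$.
The letter~$C$ stands for absolute constants that remain valid when~$\varepsilon$ decreases, and $x \asymp y$ means $C^{-1} \le x/y \le C$.

Put $v \coloneqq f(0)$.
The holomorphic functions $Df(z)/z$ and $(f(z)-v)/z^2$ are close to~$2$ and~$1$ on~$B(0,3)$.
So on~$B(0,2.1)$ we have
\begin{equation}
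\label{e:quadratic}
1.9|z| \le |Df(z)| \le 5
\quad\text{and}\quad
|Df(z)| \asymp |f(z)-v|^{1/2}.
\end{equation}

\subsection{Inducing scheme}
\label{ss:scheme}
Until~\S\ref{sss:coding} we work with~$f_c$, where $c=c(f)$.
Put $\iota \coloneqq \iota(c)$ and $c_k \coloneqq f_c^{n+3k}(c)$.
Let $\alpha \approx -1$ and $\beta \approx 2$ be the fixed points of~$f_c$, and let $\psi_\pm(z) \coloneqq \pm\sqrt{z-c}$ be its inverse branches on $\{\re z>c\}$.
The numerical inequalities below are strict at $c=-2$, so they hold for small~$\varepsilon$.

\subsubsection{The critical orbit}
A point~$x$ of~$\Lambda_c$ satisfies $f_c(x)<-\sqrt{-c}$, so $|x|<0.77$.
Applying this to~$f_c^3(x)$ and using $x^2=\psi_-\psi_+(f_c^3(x))-c$, we get $\frac14<|x|<\frac12$.
Since $\psi_+>1.22$ on $(-\frac12,+\infty)$, it follows that
\begin{equation}
\label{e:orbit}
\tfrac14<|c_k|<\tfrac12,
\quad\text{and}\quad
|f_c^j(c)|>1.22 \text{ unless~$j$ is of the form~$n+3k$}.
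\end{equation}

\subsubsection{Three disks}
Let~$D[a,b]$ be the closed disk with diameter~$[a,b]$.
For $0<a<b$ and $z=x+iy$, the condition $z^2 \in D[a^2,b^2]$ can be written as
\[
(|z|^2+ab)^2+(b-a)^2y^2 \le (a+b)^2x^2,
\]
so it implies $z \in \pm D[a,b]$.
Hence~$f_c^{-1}(D[\alpha,\beta])$ is contained in $D[-\beta,\alpha] \cup D[-\alpha,\beta]$.
On the other hand $D[-\beta,\alpha] \subset \oB(c,\alpha^2)$, so~$f_c^{-1}(D[-\beta,\alpha])$ is contained in $D[\alpha,-\alpha]$.
The union of $D[-\beta,\alpha]$, $D[\alpha,-\alpha]$, and~$D[-\alpha,\beta]$ is therefore backward invariant.
It is closed and contains~$\beta$, so it contains~$J_c$.

Let~$J'$ be~$J_c$ with the iterated preimages of~$\alpha$ removed.
The three disks cut~$J'$ into disjoint relatively closed sets, which we call $L$, $\Omega$, and~$R$ from left to right.
The inclusions above give
\begin{equation}
\label{e:Markov}
\Omega=f_c^{-1}(L), \quad L=\psi_-(\Omega \cup R), \quad R=\psi_+(\Omega \cup R).
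\end{equation}

If $\re z>-1.22$, then the inequality $\re\sqrt{\zeta} \ge \sqrt{\re\zeta}$ gives
\begin{equation}
\label{e:branches}
\re\psi_+(z)>0.88, \quad \re\psi_+^2(z)>1.69, \quad
|\psi_+(z)-\beta|=\frac{|z-\beta|}{|\psi_+(z)+\beta|} \le \frac{|z-\beta|}{2.87}.
\end{equation}
For $j \ge 1$, let $\eta_j \coloneqq \psi_- \circ \psi_+^{j-1}=-\psi_+^j$ on~$B(0,1.22)$.
By~\eqref{e:Markov}, a point~$x$ of~$\Omega$ has first return time~$j+1$ to~$\Omega$ if and only if $f_c(x) \in \eta_j(\Omega)$.
By~\eqref{e:branches} we have
\[
|\eta_j-c| \le 3.22 \cdot 2.87^{-j}+|\beta+c|.
\]
So the preimage by~$f_c$ of the image of~$\eta_j$ lies in~$B(0,1.07)$, and for $j=n$ it lies in~$B(0,0.05)$.

\subsubsection{Two alphabets}
We have $c=\eta_n(c_0)$, and~$\eta_j$ omits~$c$ for $j \neq n$.
Indeed, $c=\eta_j(z)$ forces $j=n+3k$ by~\eqref{e:orbit}, and $k \ge 1$ would give $c_0=\psi_+^{3k}(z)$, whose real part is too large.
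So for each $j \neq n$ there are two univalent maps
\[
\phi_a \colon B(0,1.22) \to B(0,1.07) \quad\text{with}\quad f_c \circ \phi_a=\eta_j.
\]
We index all these maps by an alphabet~$\cA$, and put $r(a) \coloneqq j+1$.
For a finite word $w=a_1 \cdots a_i$, possibly empty, put $\phi_w \coloneqq \phi_{a_1} \circ \cdots \circ \phi_{a_i}$ and $r(w) \coloneqq r(a_1)+\cdots+r(a_i)$.
The points of~$\Omega$ that return to~$\Omega$ are partitioned into the sets~$\phi_a(\Omega)$, on which the first return map is~$\phi_a^{-1}$, and the set
\[
V \coloneqq f_c^{-1}(\eta_n(\Omega)).
\]
This set contains~$0$ and is relatively closed in~$J'$.

By~\eqref{e:orbit}, for each word~$w$ in~$\cA$ the map $\eta_n \circ \phi_w$ omits~$c$ on~$B(0,\frac14)$.
So there are two univalent maps
\[
\phi_W \colon B(0,\tfrac14) \to B(0,0.05) \quad\text{with}\quad f_c \circ \phi_W=\eta_n \circ \phi_w.
\]
We index all these maps by an alphabet~$\cW$, put $r(W) \coloneqq n+1+r(w)$, and use the same notation for words as above.
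Following the successive returns to~$\Omega$, we see that the sets~$\phi_W(V)$ partition the points of~$V$ that return to~$V$.
On~$\phi_W(V)$, the first return time is~$r(W)$ and the first return map is~$\phi_W^{-1}$.

A letter~$b$ of either alphabet is \emph{real} if~$\phi_b(0)$ is real.
Two inverse branches that agree at one point coincide.
So a real letter maps real points to real points, and the other letters map no real point to a real point.

The two letters of~$\cA$ with $r=3$ are real.
We call them~$0$ and~$1$ according to whether they are negative or positive on the real line, so that $c_k=\phi_{\iota_k}(c_{k+1})$.
If~$W$ in~$\cW$ comes from the word~$w$, its \emph{level} is the largest~$k$ such that~$w$ begins with $\iota_0 \cdots \iota_{k-1}$.
We then write
\[
w=\iota_0 \cdots \iota_{k-1} \, u(W),
\quad\text{so that}\quad
r(W)=n+1+3k+r(u(W)).
\]
If~$W$ is real, then so are the letters of~$u(W)$.

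The two letters of~$\cA$ with $r=2$ are real too.
One maps $\Omega \cap \R$ into $(\frac12,+\infty)$ and the other into $(-\infty,-\frac12)$, so the two images lie on opposite sides of~$c_k$.
The map $\eta_n \circ \phi_{\iota_0 \cdots \iota_{k-1}}$ is monotone on the real line and sends~$c_k$ to~$c$, so it sends one of these images to the right of~$c$.
Call the corresponding letter~$a_k$.
Then:
\begin{itemize}
\item[$(*)$]
For every word~$u$ in the real letters of~$\cA$, the two letters of~$\cW$ coming from $\iota_0 \cdots \iota_{k-1} a_k u$ are real and of level~$k$.
\end{itemize}

\subsubsection{Coding}
\label{sss:coding}
We now move all these points, sets, and maps to the plane of~$f$ by means of~$h_f$, and keep their names.
The maps~$\eta_j$ and~$\phi_b$ become inverse branches of iterates of~$f$, so they are holomorphic.
By Lemma~\ref{l:close}, the maps~$\eta_j$ and~$\phi_a$ are univalent on~$B(0,1.2)$, and
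\[
\phi_a(B(0,1.2)) \subset B(0,1.1) \text{ for } a \in \cA,
\quad
\phi_W(B(0,0.2)) \subset B(0,0.1) \text{ for } W \in \cW.
\]
Moreover $J' \cap B(0,0.9) \subset \Omega \subset B(0,1.1)$, and all the orbits we consider stay in~$B(0,2.1)$.
By the Schwarz lemma, the letters of each alphabet contract a hyperbolic metric uniformly.
So each infinite word~$\underline{b}$ determines a point $\pi(\underline{b}) \coloneqq \lim_j \phi_{b_1 \cdots b_j}(0)$.

Let~$X$ be~$J(f)$ or~$I(f)$.
Denote by~$\cA_X$ and~$\cW_X$ the whole alphabets in the first case, and their real letters in the second.

\begin{lemm}
\label{l:coding}
The following properties hold.
\begin{enumerate}
\item[1.]
The map~$\pi$ is a bijection from~$\cW_X^{\N}$ to the set of points of $V \cap X$ that return infinitely often to~$V$.
It conjugates the shift to the first return map.
\item[2.]
A point of $\Omega \cap X$ that returns infinitely often to~$\Omega$ and never visits~$V$ is the image by~$\pi$ of its itinerary under the first return map, which lies in~$\cA_X^{\N}$.
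\item[3.]
An ergodic measure on~$X$ that does not charge~$\Omega$ is the Dirac mass at~$\alpha$ or at~$\beta$.
\end{enumerate}
\end{lemm}
\begin{proof}
A point as in item~1 or~2 has an itinerary, made of real letters if $X=I(f)$, and by contraction it is the image of this itinerary by~$\pi$.
Conversely, for~$\underline{W}$ in~$\cW_X^{\N}$ the point~$\pi(\underline{W})$ lies in~$X$ and in the closure of~$V$.
Its orbit visits~$\oB(0,0.1)$ infinitely often, so it belongs to~$J'$, and hence to~$V$.
The same holds for its shifts, so its itinerary is~$\underline{W}$.
For item~3, note that by~\eqref{e:Markov} an orbit in~$J'$ that avoids~$\Omega$ stays in~$R$ from time~$1$ on.
By~\eqref{e:branches} it then lands on~$\beta$.
\end{proof}

\subsection{The Geometric Peierls Condition}
\label{ss:Peierls}
Put
\[
\chi \coloneqq \chi_f(p^+(f))
\quad\text{and}\quad
\theta(f) \coloneqq \tfrac32 \left( \chi_f(p(f))-\chi \right).
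\]
The fixed points of~$f_{-2}^3$ are the numbers $2\cos(2\pi j/7)$ and $2\cos(2\pi j/9)$.
Each of the disks $\oB(\pm\frac38,\frac17)$ contains exactly one of them, which is interior and has multiplier of modulus~$8$.
By Rouch\'e's theorem, $p(f)$ and~$p^+(f)$ are the only fixed points of~$f^3$ in these disks.
So~$\theta(f)$ depends continuously on~$f$, and~$\chi$ is close to~$\log2$.
In particular $1 \le e^{\chi/2} \le \frac32$.

For a word~$b$ in either alphabet and for $k \ge 0$, put
\[
\kappa(b) \coloneqq |D\phi_b(0)| e^{\chi r(b)/2},
\quad
\gamma \coloneqq |Df^n(v)|^{-1/2} e^{n\chi/2},
\quad
E_k \coloneqq \tfrac12 \left( \log|Df^{3k}(c_0)|-3k\chi \right).
\]
Item~1 below is our version of the Geometric Peierls Condition of~\cite{CorRiv17}.

\begin{prop}
\label{p:estimates}
The following properties hold.
\begin{enumerate}
\item[1.]
For every word~$w$ in~$\cA$ we have $|D\phi_w| \le C(3/5)^{r(w)}$ on~$\oB(0,1.1)$, and therefore $\kappa(w) \le C(9/10)^{r(w)}$.
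\item[2.]
We have $5^{-n/2} \le \gamma \le C(9/10)^n$, and every~$W$ of level~$k$ satisfies
\[
\kappa(W) \asymp \gamma e^{-E_k} \kappa(u(W)).
\]
\item[3.]
Assume~\eqref{e:admissible}.
Suppose that $\iota_0 \cdots \iota_{k-1}$ is divided into~$M$ blocks, each an initial segment of $000\ldots$, $111\ldots$, or $1010\ldots$, and that those of the first kind have total length~$N$.
Then $|E_k-\theta(f)N| \le C_1M$ for an absolute constant~$C_1$.
\end{enumerate}
\end{prop}
\begin{proof}
\

\partn{1}
By~\eqref{e:quadratic} and~\eqref{e:branches}, along the first~$j$ points of the orbit of~$\eta_j(z)$ we have $|Df| \ge 3$, except at the last one, where $|Df| \ge 1$.
So $|D\eta_j| \le 3^{1-j}$.
Let $f \circ \phi_a=\eta_j$ and $|z| \le 1.1$.
Since~$\eta_j$ omits~$v$ on~$B(0,1.2)$, the $\frac14$-theorem gives $|\eta_j(z)-v| \ge |D\eta_j(z)|/40$.
So by~\eqref{e:quadratic}
\[
|D\phi_a(z)| \asymp \frac{|D\eta_j(z)|}{|\eta_j(z)-v|^{1/2}} \le 7|D\eta_j(z)|^{1/2} \le C \cdot 3^{-r(a)/2}.
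\]
The density $\varrho(z) \coloneqq |4-z^2|^{-1/2}$ satisfies $\varrho \asymp 1$ on~$\oB(0,1.1)$, and $\sqrt3>5/3$.
So there is an absolute constant~$r_0$ such that, if $r(a)>r_0$, then
\begin{equation}
\label{e:metric}
|D\phi_a(z)| \, \varrho(\phi_a(z)) \le (3/5)^{r(a)} \varrho(z).
\end{equation}
For the Chebyshev polynomial we have the identity $|Df_{-2}^r| \cdot \varrho \circ f_{-2}^r=2^r\varrho$.
So, after decreasing~$\varepsilon$, inequality~\eqref{e:metric} holds for $r(a) \le r_0$ as well.
Multiplying along~$w$ gives item~1.

\partn{2}
The bounds on~$\gamma$ follow from $3^{n-1} \le |Df^n(v)| \le 5^n$.
Put
\[
u \coloneqq u(W), \quad x \coloneqq \phi_W(0), \quad y \coloneqq \phi_u(0), \quad \Theta \coloneqq \eta_n \circ \phi_{\iota_0 \cdots \iota_{k-1}},
\]
so that $\Theta(y)=f(x)$ and $\Theta(c_k)=v$.
By the definition of the level, $y$ is a point of~$J'$ outside~$\phi_{\iota_k}(\Omega)$, and hence outside $\phi_{\iota_k}(B(0,0.9))$.
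Since $|c_{k+1}|<0.6$ and $|D\phi_{\iota_k}| \ge 5^{-3}$, the latter set contains a disk of absolute radius centered at~$c_k$.
Thus $|y-c_k| \asymp 1$.
By the Koebe principle,
\[
|f(x)-v| \asymp |D\Theta(y)| \asymp |D\Theta(c_k)|=|Df^{n+3k}(v)|^{-1}.
\]
Together with~\eqref{e:quadratic}, this gives
\[
|D\phi_W(0)|=\frac{|D\Theta(y)| \, |D\phi_u(0)|}{|Df(x)|} \asymp |Df^{n+3k}(v)|^{-1/2} |D\phi_u(0)|.
\]
It remains to multiply by~$e^{\chi r(W)/2}$.

\partn{3}
Let~$w$ be a block of length~$j$, and let~$z$ be the corresponding point among $p(f)$, $p^+(f)$, and~$p^-(f)$.
Then $\phi_w(f^{3j}(z))=z$, so by the Koebe principle
\[
|D\phi_w| \asymp |Df^{3j}(z)|^{-1} \asymp e^{-3j\chi_f(z)} \quad\text{on } \oB(0,1.1).
\]
Now apply the chain rule to $|Df^{3k}(c_0)|^{-1}=|D\phi_{\iota_0 \cdots \iota_{k-1}}(c_k)|$, and use~\eqref{e:admissible}.
\end{proof}

\section{Existence and uniqueness of geometric Gibbs states}
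\label{s:equilibria}
In this section we construct the Gibbs states and estimate the mass of each level.
We identify~$\cW_X^{\N}$ with its image by~$\pi$, and regard~$r$, the level, and~$u$ as functions of the first letter.

\begin{prop}
\label{p:equilibria}
Let~$X$ be~$J(f)$ or~$I(f)$, and let $t>0$.
Suppose that~$E_k$ is bounded from below and that $\sum_k e^{-tE_k}=+\infty$.
Then $\delta \coloneqq P_X(t)+t\chi/2$ is positive, and~$f|_X$ has exactly one equilibrium state~$\rho$ for $-t\log|Df|$.
Moreover $\rho(V)>0$.

Put $\nu \coloneqq \rho|_V/\rho(V)$, and let~$\nu_k$ be the mass that~$\nu$ gives to level~$k$.
There is an absolute constant~$C_2$ such that, if $t \ge 20$, then
\begin{gather}
\label{e:levels}
(\gamma/C_2)^t e^{-tE_k-(n+3k+3)\delta} \le \nu_k \le (C_2\gamma)^t e^{-tE_k-3k\delta},
\\
\label{e:landing}
\int r(u) \dd\nu \le C_2^t.
\end{gather}
\end{prop}
\begin{proof}
We first let $\delta \ge 0$ be a free variable.
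Put $\omega_\delta(b) \coloneqq \kappa(b)^t e^{-\delta r(b)}$, and define on each of the spaces~$\cA_X^{\N}$ and~$\cW_X^{\N}$
\[
\xi_\delta(\underline{b}) \coloneqq t\log|D\phi_{b_1}(\pi(\sigma\underline{b}))|+(t\chi/2-\delta) r(b_1).
\]
By the Koebe principle this function is H\"older, we can take $d=t\log\Delta$ in~\eqref{e:Gibbs}, and on a cylinder~$[w]$ of length~$j$ the function~$e^{S_j\xi_\delta}$ is within a factor~$\Delta^t$ of~$\omega_\delta(w)$.
Since $5^{-r(b)} \le |D\phi_b| \le C$ at the points involved, $|\xi_\delta|$ is bounded by a multiple of~$r(b_1)$.
Denote the two pressures by~$\sP_{\cA}(\delta)$ and~$\sP_{\cW}(\delta)$.
They are convex and decreasing in~$\delta$ where they are finite.

\partn{1}
We show that~$\sP_{\cW}$ has a zero.
Let~$Y(\delta)$ be the sum of~$\omega_\delta$ over all finite words in~$\cA_X$.
Let~$Z(\delta)$ be the sum of~$\omega_\delta$ over the letters of~$\cW_X$, and~$Z_k(\delta)$ the part coming from level~$k$.
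By item~2 of Proposition~\ref{p:estimates}, by~$(*)$, and by the inequality $\kappa(a_ku) \ge 5^{-2}\kappa(u)$, we have
\begin{equation}
\label{e:product}
(\gamma/C)^t e^{-tE_k-(n+3k+3)\delta} Y(\delta) \le Z_k(\delta) \le 2(C\gamma)^t e^{-tE_k-3k\delta} Y(\delta).
\end{equation}
By hypothesis, $\sum_k e^{-tE_k-3k\delta}$ is finite precisely when $\delta>0$.
On the other hand, $Y(\delta)$ is finite precisely when $\sP_{\cA}(\delta)<0$.
There are at most two letters of~$\cA$ for each value of~$r$.
So by item~1 of Proposition~\ref{p:estimates}, the function~$\sP_{\cA}$ is finite, hence continuous, on $(0,+\infty)$, and it tends to~$-\infty$ at~$+\infty$.

It follows that the set where~$Z$ is finite is an \emph{open} half-line $(\delta_0,+\infty)$ with $\delta_0 \ge 0$, and that $\sP_{\cA}<0$ on it.
By monotone convergence, $Z$ tends to~$+\infty$ at~$\delta_0$ and to~$0$ at~$+\infty$.
By~\eqref{e:Gibbs}, the function $\sP_{\cW}-\log Z$ is bounded.
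So the continuous function~$\sP_{\cW}$ vanishes at some $\delta>\delta_0$, which we now fix.

Let~$\nu$ be the measure given by the Gibbs Measure Theorem for~$\xi_\delta$ on~$\cW_X^{\N}$.
By~\eqref{e:Gibbs},
\begin{equation}
\label{e:cylinders}
\Delta^{-3t}\omega_\delta(W) \le \nu([W]) \le \Delta^{3t}\omega_\delta(W).
\end{equation}
Since~$Z$ is finite slightly to the left of~$\delta$, the function~$r$ is integrable for~$\nu$, and so is~$\xi_\delta$.
Let~$\rho$ be the ergodic measure on~$X$ that induces~$\nu$ on~$V$.

\partn{2}
For an invariant probability measure~$\mu$ on~$X$, put
\[
\Gamma(\mu) \coloneqq h_\mu(f)-t\int\log|Df|\dd\mu+t\chi/2-\delta.
\]
We show that $\Gamma(\mu) \le 0$, with equality precisely for $\mu=\rho$.
By the ergodic decomposition we can assume that~$\mu$ is ergodic.
We use Lemma~\ref{l:coding}, and~\eqref{e:Kac} with $g=-\log|Df|$.

If $\mu(V)>0$, then~$\mu$ induces a measure~$\nu'$ on~$\cW_X^{\N}$ for which~$r$ is integrable, and
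\[
\Gamma(\mu)=\mu(V) \left( h_{\nu'}(\sigma)+\int\xi_\delta\dd\nu' \right) \le \mu(V)\sP_{\cW}(\delta)=0.
\]
Equality holds if and only if $\nu'=\nu$, that is, $\mu=\rho$.
If $\mu(V)=0$ and $\mu(\Omega)>0$, then inducing on~$\Omega$ gives in the same way $\Gamma(\mu) \le \mu(\Omega)\sP_{\cA}(\delta)<0$.
Otherwise~$\mu$ is the Dirac mass at~$\alpha$ or~$\beta$.
At these points $|Df|>\frac32 \ge e^{\chi/2}$, so again $\Gamma(\mu)<0$.
Thus $P_X(t)=\delta-t\chi/2$, and~$\rho$ is the only equilibrium state.

\partn{3}
Let $t \ge 20$, so that $(9/10)^t \le 1/8$.
We have $\sum_{a \in \cA} 4^{-r(a)} \le 1/6$, so by item~1 of Proposition~\ref{p:estimates}, summing over all words~$u$ in~$\cA$,
\[
\sum_u (1+r(u))\kappa(u)^t \le C^t \sum_u 4^{-r(u)} \le \tfrac65 C^t.
\]
Hence $1 \le Y(\delta) \le C^t$, and~\eqref{e:levels} follows from~\eqref{e:product} and~\eqref{e:cylinders}.
Every nonempty word has $r(u) \ge 2$, so the same bound gives
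\[
\sum_{W \text{ of level } k} r(u(W)) \, \nu([W]) \le (C\gamma)^t e^{-tE_k-(n+3k+3)\delta} \le C^t\nu_k.
\]
Summing over~$k$ yields~\eqref{e:landing}.
\end{proof}

\section{Temperature dependence}
\label{s:temperature}
We define the maps~$\fs$ in~\S\ref{ss:itineraries} and prove the Main Theorem in~\S\ref{ss:proof}.

Let~$\sF$ be admissible and $K_0$-uniform.
Fix~$n$ so large that~$s_n$ exists, that the results above apply, and that
\begin{equation}
\label{e:n}
C_2\gamma \le e^{-C_1-1} \quad\text{for all~$f$ in~$\cK_n(\sF)$}.
\end{equation}
This is possible by item~2 of Proposition~\ref{p:estimates}.

\subsection{The family of itineraries}
\label{ss:itineraries}
The function~$\theta$ is continuous and positive on the compact set~$s_n(\cK_n)$.
So there is an integer $q \ge 10$ such that for all~$f$ in this set and all $s \ge 1$,
\begin{equation}
\label{e:q}
C_1(2s+1) \le \frac{\theta(f) q^s}{4(s+1)}.
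\end{equation}
Put $\ell_0 \coloneqq q$, and for $s \ge 1$ put
\[
\ell_s \coloneqq 4^{(s+1/2)q^s}.
\]
Note that~$\ell_{s-1}$ and~$q^{s+1}$ are both at most~$\ell_s/4$.

Given~$\us$ in~$\signs$, define a binary sequence as follows.
It begins with~$q$ zeros.
For $s \ge 1$, the positions in $[\ell_{s-1},\ell_s)$ form \emph{stage~$s$}.
The last $q^{s+1}-q^s$ of them carry zeros.
The others form the \emph{periodic block} of the stage, which reads $111\ldots$ if $\varsigma(s)=+$ and $1010\ldots$ if $\varsigma(s)=-$.

Let~$c(\us)$ be the parameter in~$\cK_n$ with this itinerary, and put
\[
\fs \coloneqq s_n(c(\us))
\quad\text{and}\quad
A(\us) \coloneqq \frac{\log4}{\theta(\fs)}.
\]
Both depend continuously on~$\us$, and $\us \mapsto \fs$ is injective.

\begin{lemm}
\label{l:series}
Let $f=\fs$ and $t>0$, and put $\tau \coloneqq t/A(\us)$.
Then $E_k \ge -C_1$ for all~$k$, and the following properties hold for every $s \ge 1$.
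\begin{enumerate}
\item[1.]
If $k \ge \ell_{s-1}$, then $e^{-tE_k} \le 2^{-\tau q^s}$.
\item[2.]
If $\tau \ge s+1$, then $\sum_{\ell_{s-1} \le k<\ell_s} e^{-tE_k} \le 2^{-q^s/2}$.
\item[3.]
If $\tau \le s$, then $\sum_{k<\ell_s/2} e^{-tE_k} \ge \frac14 2^{q^s/2}$.
\end{enumerate}
\end{lemm}
\begin{proof}
We apply item~3 of Proposition~\ref{p:estimates}.
For $k<q$ it gives $E_k \ge -C_1$.
For~$k$ in stage~$s$, there are at most $2s+1$ blocks and $N \ge q^s$, with equality if $k<\ell_s/2$.
Since $e^{-t\theta(f)}=4^{-\tau}$, by~\eqref{e:q} we get
\[
e^{-tE_k} \le 4^{-\tau q^s \left( 1-\frac{1}{4(s+1)} \right)},
\quad\text{and}\quad
e^{-tE_k} \ge 4^{-\tau q^s \left( 1+\frac{1}{4(s+1)} \right)} \text{ if } k<\ell_s/2.
\]
The first inequality gives $E_k \ge 0$ and item~1.
In item~2 there are at most~$\ell_s$ terms, each at most~$4^{-(s+3/4)q^s}$.
In item~3, at least~$\ell_s/4$ of the terms are at least~$4^{-(s+1/4)q^s}$.
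\end{proof}

\subsection{Proof of the Main Theorem}
\label{ss:proof}
Each~$\fs$ is essentially topologically exact by Proposition~\ref{p:parameters}.
Letting $s \to +\infty$ in item~3 of Lemma~\ref{l:series} shows that $\sum_k e^{-tE_k}$ diverges for every $t>0$.
So Proposition~\ref{p:equilibria} applies, and item~1 of the theorem follows.

Let $\us$, $m$, $\hm$, and~$t$ be as in item~2, and put $f \coloneqq \fs$ and $\tau \coloneqq t/A(\us)$.
Replacing~$m$ and~$\hm$ by~$\lfloor\tau\rfloor$ and~$\lceil\tau\rceil$, we can assume
\[
m \le \tau \le \hm \le m+1.
\]
Let $\rho$, $\nu$, and~$\delta$ be given by Proposition~\ref{p:equilibria}, for either choice of~$X$.
Until the last paragraph we assume $t \ge t_0$, where~$t_0$ is large and depends only on~$\sF$ and~$n$.
Then~$m$ is large too, and $t \le (m+1)\max A$.

We show that excursions from~$V$ are long on average, and that little of their time is spent away from $\cO \coloneqq \cO^{\varsigma(m)}(f)$.

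\partn{1}
\emph{Levels beyond stage~$\hm$ are negligible.}
Put $\ell \coloneqq \ell_{\hm}$.
By~\eqref{e:levels} and item~3 of Lemma~\ref{l:series},
\[
1 \ge \sum_{k<\ell/2} \nu_k
\ge \left( \frac{5^{-n/2}}{C_2} \right)^t \frac{2^{q^{\hm}/2}}{4} \, e^{-(n+3+3\ell/2)\delta}
\ge e^{2-2\ell\delta}.
\]
So $\delta \ge 1/\ell$.
Since $\sum_k ke^{-3k\delta} \le \delta^{-2}$, by~\eqref{e:levels}, \eqref{e:n}, and item~1 of Lemma~\ref{l:series} we obtain
\begin{equation}
\label{e:tail}
\sum_{k \ge \ell} k\nu_k \le 2^{-\tau q^{\hm+1}} \ell^2=2^{(4\hm+2-\tau q)q^{\hm}} \le 1.
\end{equation}

\partn{2}
\emph{The mean return time is large.}
Put $T \coloneqq 2^{mq^m}$, and split the levels $k<T$ into those below~$q$, those in stages~$1$ to~$m-1$, and the rest.
By~\eqref{e:levels}, \eqref{e:n}, and Lemma~\ref{l:series},
\[
\sum_{k<T} \nu_k \le e^{-t} \left( q+\sum_{s=1}^{m-1} 2^{-q^s/2}+T \cdot 2^{-\tau q^m} \right) \le e^{-t}(q+2) \le \frac12.
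\]
Since $r \ge 3k$ on level~$k$, it follows that
\begin{equation}
\label{e:mean}
\int r \dd\nu \ge T.
\end{equation}

\partn{3}
\emph{Little time is spent outside $S \coloneqq B(\cO,2^{-q^m})$.}
Let~$W$ be of level~$k$ and let $x \in \phi_W(V)$.
Call an index $i<k$ \emph{good} if $i+q^m \le k$ and the positions $[i,i+q^m)$ lie in the periodic block of stage~$m$ or in that of stage~$\hm$.
In this case $w \coloneqq \iota_i \cdots \iota_{i+q^m-1}$ is an initial segment of the itinerary of a point of~$\cO$.
That point and~$f^{n+1+3i}(x)$ both lie in~$\phi_w(B(0,1.1))$, whose diameter is at most $C(3/5)^{3q^m}$ by item~1 of Proposition~\ref{p:estimates}.
Since $|Df| \le 5$, the point~$f^{n+1+3i}(x)$ and its next two iterates lie in~$S$.

Suppose $k<\ell$.
An index that is not good lies before stage~$m$, or among the final zeros of stage~$m$ or~$\hm$, or among the last~$q^m$ positions of one of the two periodic blocks or of~$[0,k)$.
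So there are at most $\ell_{m-1}+q^{m+2}+3q^m$ such indices.
For $k \ge \ell$ we bound their number by~$k$.

Let~$b(x)$ be the number of times in $[0,r(W))$ at which the orbit of~$x$ is outside~$S$.
Recall that $r(W)=n+1+3k+r(u(W))$.
So by~\eqref{e:landing} and~\eqref{e:tail},
\[
\int b \dd\nu \le n+1+C_2^t+3\left( \ell_{m-1}+q^{m+2}+3q^m \right)+3 \le 4\ell_{m-1}.
\]
Combining this with~\eqref{e:Kac} and~\eqref{e:mean}, we conclude that
\[
\rho(\C \setminus S)=\frac{\int b\dd\nu}{\int r\dd\nu} \le 4 \cdot 2^{(2m-1)q^{m-1}-mq^m} \le 2^{-q^m}.
\]

Put $\upsilon_1 \coloneqq 1/\max A$.
Since $m \ge \upsilon_1t-1$ and $q \ge 10$, for $t \ge t_0$ we have
\[
2^{-q^m} \le \exp(-e^{\upsilon_1t}) \le \exp(-t^2).
\]
This proves item~2 for $t \ge t_0$, with $\upsilon_0=1$ and $C_0=\exp(t_0^2)$, as well as the last sentence of the theorem.
For $t<t_0$ the lower bound in item~2 is negative, so there is nothing to prove. \qed

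\end{document}
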